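\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bfseries A Short Proof of a Tight Flow Time Bound\\ for Gradually Revealed Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit preemptive single-machine scheduling for total flow time when every job is a
chain of at most $m$ operations, and the scheduler learns the length of an operation only
upon reaching it. Lindermayr, Sch\"afer, Schl\"oter, and Stougie (ESA~'26) proved that a
deterministic algorithm achieves competitive ratio $O(m^2)$, and more precisely
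$O(m_1m_2)$, for two instance parameters that satisfy $m\le m_1m_2$. Their proof splits
jobs into chunks, passes to a reduced instance, and fits a dual solution to a
knapsack-cover linear program.

We give a short, self-contained proof that needs none of these tools. It rests on one
structural property of the algorithm, a volume argument, and a comparison of two sorted
lists. It also yields the stronger ratio $12m+19$, which matches the known $\Omega(m)$
lower bound up to a constant factor.
\end{abstract}

\section{Introduction}

In online flow time minimization, jobs are released over time to a single preemptive
machine, and the goal is to keep the total time between releases and completions small.
If sizes are known on release, it is optimal to always serve a job with the least
remaining work~\cite{Sch68}. If sizes stay hidden until completion, no constant
competitive ratio is possible~\cite{MPT94}. Several models lie between these extremes,
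and three of them matter here.
\begin{itemize}
\item \textbf{Predictions.} A job is released together with an estimate of its size, and
the estimates have multiplicative distortion $\mu$~\cite{ALT21,ALT22}. Gupta, Kumar,
Panigrahi, and Wang~\cite{GKPW26} obtained the optimal ratio $O(\mu)$ with an algorithm
that balances a queue of untouched jobs against a stack of started ones.
\item \textbf{Online estimates.} The estimate may come later, as long as an
$\varepsilon$-fraction of the job remains. Gupta, Kaplan, Lindermayr, Schl\"oter, and
Yingchareonthawornchai~\cite{GKLSY26b} obtained the optimal ratio $O(\mu/\varepsilon)$.
\item \textbf{Operations.} A job is a chain of at most $m$ operations, and the length of
each is disclosed when its predecessor finishes. This model, due to Lindermayr,
Sch\"afer, Schl\"oter, and Stougie~\cite{LSSS26}, is the subject of this paper.
\end{itemize}

The main theorem of~\cite{LSSS26} is stated in terms of \emph{chunks}. The class of an
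operation of length $p$ is $\lfloor\log_2p\rfloor$, and a new chunk begins at every
operation whose class exceeds all earlier classes in its job. Let $m_1$ be the largest
number of chunks in a job and $m_2$ the largest number of operations in a chunk. The
theorem gives a deterministic $O(m_1m_2)$-competitive algorithm, and hence a ratio of
$O(m^2)$. The same paper proves a lower bound of $\Omega(m)$, even for randomized
algorithms, and leaves the gap open.

\subsection{Our Results and Techniques}

We prove the following bound from first principles.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm for total flow time on a single machine that
does not know $m$ and is $(12m+19)$-competitive on every instance with at most $m$
operations per job.
\end{theorem}

No job has more than $m_1m_2$ operations, so Theorem~\ref{thm:main} contains both forms
of the main theorem of~\cite{LSSS26} (Theorems~1 and~3 of the arXiv version).

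\begin{corollary}\label{cor:main}
The same algorithm is $O(m_1m_2)$-competitive and $O(m^2)$-competitive.
\end{corollary}

To our knowledge, no bound linear in $m$ was known. For $m=2$, which is scheduling with
obligatory tests~\cite{DEL24}, the ratio drops from the $672$ of~\cite{LSSS26} to $43$.

The algorithm is essentially that of~\cite{LSSS26}, which adapts~\cite{GKPW26}. We only
drop the rounding to classes and change the balancing constant. Our contribution is the
analysis. Fix a time $\tau$, let $O$ be the set of jobs that the optimum has not finished,
and consider the jobs in the algorithm's queue that the optimum \emph{has} finished. The
time that the optimum spent on them must have gone elsewhere in the algorithm's schedule.
We show that, for suitable intervals ending at $\tau$, it went to jobs of $O$ and to at
most one other job. Sorting both sides then shows that each job of $O$ accounts for
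$O(m)$ queued jobs.

Three choices keep this argument short.
\begin{itemize}
\item We measure the work that the \emph{algorithm} has done on the jobs of $O$, rather
than their sizes. Large unprocessed parts of these jobs are then irrelevant, and the
instance never has to be modified.
\item We charge whole jobs, so chunks do not appear. This also saves a factor of $m$.
\item We compare two sorted lists directly. This replaces the linear program, its dual
solution, and the feasibility proof.
\end{itemize}

Several ingredients come from earlier work. Our \emph{level} of a queued job is an
unrounded form of its class in the reduced instance of~\cite{GKPW26,LSSS26}.
Lemma~\ref{lem:skip}, including the idea of looking at the second job of the stack, adapts
a structural lemma of those papers, and the two cases of Lemma~\ref{lem:excess} correspond
to the two excess lemmas of~\cite{LSSS26}. The analysis in~\cite{GKLSY26b} already avoids
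rerunning the algorithm on a reduced instance. It does so through effective classes and
effective processing times, and then fits a dual solution to a modified linear program.
We use no result of these papers in the proof.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:general} contains the algorithm
and the entire proof of Theorem~\ref{thm:main}. Appendix~\ref{app:related} covers further
related work. Appendix~\ref{app:variants} notes that the proof also applies to the
original algorithm of~\cite{LSSS26} and to the prediction model.

\section{Notation and Preliminaries}\label{sec:prelim}

We use the model of~\cite{LSSS26}. Job $j$ has an integer release date $r_j\ge0$ and
consists of at most $m$ operations, which have integer lengths and must be processed in
order. Their total length is $p_j\ge1$. Operations of length zero play no role, and we
delete them. In \emph{slot} $t$, the interval $[t,t+1]$ for an integer $t$, the machine
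can give one unit of work to one released job.

If job $j$ completes at time $C_j$, it is \emph{active} at the times $t$ with
$r_j\le t<C_j$, and its first unfinished operation is then its \emph{active operation}.
The scheduler learns the length of an operation when the operation becomes active. The
objective is $\sum_j(C_j-r_j)$.

Let $J(t)$ and $J^*(t)$ be the sets of active jobs in the algorithm's schedule and in a
fixed optimal schedule. The two objective values are $\sum_t|J(t)|$ and $\sum_t|J^*(t)|$.
It therefore suffices to prove
\begin{equation}\label{eq:local}
|J(\tau)|\le(12m+19)\,|J^*(\tau)|\qquad\text{for every integer }\tau\ge0 .
\end{equation}

\section{Algorithm for General Instances}\label{sec:general}

\subsection{The Algorithm}

\begin{definition}[Key]
The \emph{key} $w_j(t)$ of an active job $j$ is the largest length among the operations of
$j$ that have become active by time $t$.
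\end{definition}

Keys never decrease, and the key of a job changes only as a result of processing it. The
algorithm keeps every active job either in a queue $Q$ or on a stack $S$. At each integer
time $t$ it does the following.
\begin{enumerate}
\item Add the jobs released at time $t$ to $Q$.
\item If $Q\ne\emptyset$, take a job of smallest key in $Q$, breaking ties arbitrarily.
\emph{Push} it from $Q$ onto $S$ if both of the following hold before the move:
\begin{enumerate}
\item[(i)] $S$ is empty, or the job has a strictly smaller key than the top of $S$;
\item[(ii)] $|S|\le2|Q|-2$.
\end{enumerate}
\item Process the top of $S$, if there is one, in slot $t$. If it completes, remove it. If
its key increases, move it from $S$ to $Q$.
\end{enumerate}

We write $Q(t)$ and $S(t)$ for the state after Step~2, so $J(t)=Q(t)\cup S(t)$. If $S$ is
empty and $Q$ is not, then (i) and (ii) hold. Hence the machine idles only when no job is
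active. Let $w(t)$ be the key at time $t$ of the job processed in slot $t$. For idle
slots, including slot $-1$, set $w(t):=\infty$.

\begin{observation}\label{obs:basic}
The following hold for every $t$.
\begin{enumerate}
\item[(a)] The keys in $S(t)$ strictly decrease from bottom to top, and
$|S(t)|\le2|Q(t)|+1$.
\item[(b)] The job processed in slot $t$ has received at most $m\cdot w(t)$ units of work
by time $t+1$.
\item[(c)] Every job $j\in Q(t)$ has at least $w_j(t)$ units of work left at time $t+1$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) The order follows from (i), since a job leaves the stack when its key changes. A push
preserves the inequality by (ii), and every other event only shrinks $S$ or enlarges $Q$.
(b) The work went to at most $m$ operations, each of length at most $w(t)$.
(c) When $j$ last entered $Q$, its active operation was untouched and had length equal to
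its key. The job has not been processed since.
\end{proof}

\subsection{Skipped Jobs and Levels}

Because of (ii), the algorithm does not always process a job of smallest key. We now show
that this affects at most one job at a time.

\begin{definition}[Skipped job, level]
A job $x\in J(t)$ is \emph{skipped} in slot $t$ if $w_x(t)<w(t)$. For a job $f\in Q(t)$,
let $a$ be the earliest time such that $f\in Q(s)$ for all $a\le s\le t$. The \emph{level}
of $f$ is
\[
\ell_f(t):=\min\Bigl\{w_f(t),\ \max_{a\le s\le t}w(s)\Bigr\}.
\]
\end{definition}

So the level of a queued job is its key, capped at the largest key processed during its
current stay in the queue. It is positive and does not decrease during that stay.

\begin{lemma}\label{lem:skip}
If $x$ is skipped in slot $t$, then $x\in Q(t)$, and every other job $f\in Q(t)$ has
$\ell_f(t)>w(t)$. In particular, at most one job is skipped in each slot.
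\end{lemma}

\begin{proof}
Jobs in $S(t)$ have key at least $w(t)$, so they are not skipped, and $x\in Q(t)$. No job
was pushed at time $t$, because a pushed job has the smallest key in the queue. Since
$w_x(t)<w(t)$, condition (i) held. Hence (ii) failed, which means $2|Q(t)|\le|S(t)|+1$. If
$|S(t)|=1$, this gives $Q(t)=\{x\}$, and we are done.

Otherwise, let $h$ be the job directly below the top of $S(t)$, and let $u<t$ be the last
time at which $h$ was pushed. Then $|S(u)|=|S(t)|-1$ and $w(u)>w(t)$. All jobs in $Q(u)$
have key at least $w(u)$, so by (i) none of them is pushed while $h$ is on the stack. Thus
they stay in the queue from $u$ to $t$, and their levels at time $t$ are at least
$w(u)>w(t)$. In particular, $x\notin Q(u)$. By Observation~\ref{obs:basic}(a) at time $u$,
\[
2|Q(t)|\le|S(t)|+1=|S(u)|+2\le2|Q(u)|+3 .
\]
Hence $|Q(t)|\le|Q(u)|+1$, and so $Q(t)=Q(u)\cup\{x\}$. The last claim follows because the
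key of a job is at least its level.
\end{proof}

\subsection{Local Competitive Analysis}

Fix a time $\tau$ with $J(\tau)\ne\emptyset$, and put $O:=J^*(\tau)$. Let $f_1,\dots,f_N$
be the jobs of $Q(\tau)\setminus O$, numbered so that their levels
$\lambda_i:=\ell_{f_i}(\tau)$ satisfy
\[
0<\lambda_1\le\lambda_2\le\dots\le\lambda_N .
\]
Let $y_j$ be the work that the algorithm has given to job $j$ by time $\tau+1$. Our goal
is to bound $N$ in terms of $|O|$.

\subsubsection{Excess Lemmas}

Call a slot $t$ with $-1\le t\le\tau$ a \emph{peak} if $w(s)<w(t)$ for all $t<s\le\tau$.
The phrase \emph{after $t$} always refers to the slots $t+1,\dots,\tau$. No slot after a
peak is idle.

\begin{lemma}\label{lem:peak}
Let $1\le k\le N-2$, and let $t$ be a peak with $w(t)>\lambda_{k+2}$. After $t$, the
algorithm spends at least $\lambda_1+\dots+\lambda_k$ units in total on the jobs of $O$
and on the job skipped in slot $t$, if there is one.
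\end{lemma}

\begin{proof}
Call a job \emph{old} if it is released by time $t$. An old job that is processed after
$t$ was active at time $t$ with a key below $w(t)$, since $t$ is a peak and keys never
decrease. So it is the job skipped in slot $t$.

Suppose that $f_i$ is old and is neither processed nor skipped in slot $t$. Then its key
is at least $w(t)$, and it is not processed in any of the slots $t,\dots,\tau$. It lies in
$Q(\tau)$, and a job leaves the stack only upon being processed, so it stays in the queue
from $t$ to $\tau$. Hence $\lambda_i\ge w(t)$, and $i>k+2$. By Lemma~\ref{lem:skip}, it
follows that at most two of $f_1,\dots,f_{k+2}$ are old.

Let $R$ be the set of jobs $j\notin O$ with $t<r_j\le\tau$. The optimum completes them by
time $\tau$, so their total size is at most $\tau-t$. At least $k$ of $f_1,\dots,f_{k+2}$
lie in $R$. By Observation~\ref{obs:basic}(c), the algorithm therefore has at least
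$\lambda_1+\dots+\lambda_k$ units of $R$ left at time $\tau+1$. It is busy in all $\tau-t$
slots after $t$, so it spends at least $\lambda_1+\dots+\lambda_k$ of them on jobs outside
$R$. Each such job is in $O$ or is old, and an old one is the skipped job.
\end{proof}

Next we remove the skipped job from this bound. Among $m+2$ consecutive levels, either
there is a strict increase, which yields a peak where the skipped job gets no work, or all
are equal, and then they pay for the skipped job.

\begin{lemma}\label{lem:excess}
Let $1\le i\le N-m-3$ and $\Lambda:=\lambda_{i+m+3}$. Then
\[
\lambda_1+\dots+\lambda_i\ \le\sum_{j\in O:\ y_j\le m\Lambda}y_j .
\]
\end{lemma}

\begin{proof}
We find a peak $t$ after which all processed keys are at most $\Lambda$ and the jobs of
$O$ receive at least $\lambda_1+\dots+\lambda_i$ units. This suffices: every job $j$
processed after such a peak has $y_j\le m\Lambda$, by Observation~\ref{obs:basic}(b)
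applied to the last slot up to $\tau$ in which $j$ is processed.

\smallskip\noindent
\textbf{Case 1: $\lambda_{i+2}<\Lambda$.}
Let $t\le\tau$ be the last slot with $w(t)\ge\Lambda$; it is a peak. The job
$f:=f_{i+m+3}$ has level $\Lambda$, so its current stay in the queue contains a slot $s$
with $w(s)\ge\Lambda$. As $s\le t$, the job $f$ stays in the queue from $t$ to $\tau$, and
$\ell_f(t)\le\Lambda\le w(t)$. By Lemma~\ref{lem:skip}, no job other than $f$ is skipped
in slot $t$. Since $f$ is not processed after $t$, Lemma~\ref{lem:peak} with $k=i$ shows
that $O$ receives at least $\lambda_1+\dots+\lambda_i$ units after $t$.

\smallskip\noindent
\textbf{Case 2: $\lambda_{i+2}=\Lambda$.}
Let $t\le\tau$ be the last slot with $w(t)>\Lambda$. It exists because $w(-1)=\infty$, and
it is a peak. By Lemma~\ref{lem:peak} with $k=i+m+1$, the jobs of $O$ and the skipped job
together receive at least
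\[
\lambda_1+\dots+\lambda_{i+m+1}\ \ge\ \lambda_1+\dots+\lambda_i+m\Lambda
\]
units after $t$. By Observation~\ref{obs:basic}(b), at most $m\Lambda$ of them go to the
skipped job.
\end{proof}

\subsubsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K:=2m+3$. We claim that $N<K(|O|+1)$. Suppose not. Let $z_1\le\dots\le z_{|O|}$ be
the values $y_j$ for $j\in O$ in sorted order, and put $z_{|O|+1}:=\infty$. Let $k$ be the
smallest index with $z_k>m\lambda_{kK}$, and let $i:=(k-1)K+m$. Then $i+m+3=kK\le N$.
Lemma~\ref{lem:excess} and the choice of $k$ give
\[
\lambda_1+\dots+\lambda_i
\ \le\ \sum_{h=1}^{k-1}z_h
\ \le\ \sum_{h=1}^{k-1}m\lambda_{hK}
\ \le\ \sum_{h=1}^{k-1}\bigl(\lambda_{hK+1}+\dots+\lambda_{hK+m}\bigr).
\]
The indices on the right are distinct and lie in $\{2,\dots,i\}$. This contradicts
$\lambda_1>0$ and proves the claim.

We also have $|O|\ge1$. Indeed, let $t<\tau$ be the last idle slot before $\tau$. The
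algorithm spends the $\tau-t$ slots after $t$ on jobs released in $[t+1,\tau]$, and no
schedule can complete that much of their work by time $\tau$.

Finally, $|Q(\tau)|\le N+|O|\le(K+1)|O|+K-1$, so Observation~\ref{obs:basic}(a) yields
\[
|J(\tau)|\le3|Q(\tau)|+1\le3(K+1)|O|+3K-2\le(6K+1)|O|=(12m+19)\,|J^*(\tau)| .
\]
This is~\eqref{eq:local}, which is trivial when $J(\tau)=\emptyset$.
\end{proof}

\appendix

\section{Further Related Work}\label{app:related}

Bounding the number of started jobs by the number of untouched ones is an older device. It
appears in semi-clairvoyant scheduling~\cite{BLMP04} and in the first algorithms for the
prediction model~\cite{ALT21,ALT22}. Proving local competitiveness by comparing volumes of
sorted jobs goes back to Schrage~\cite{Sch68} and is also used in~\cite{BD07,ALT21}. In the
$\varepsilon$-clairvoyant model, the exact size of a job is disclosed when an
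$\varepsilon$-fraction of it remains. The optimal ratio there is
$\lceil1/\varepsilon\rceil$~\cite{GKLSY25}, and~\cite{GKLSY26a} shortens its proof. Those
two papers analyze a different algorithm.

\section{Two Variants}\label{app:variants}

The analysis needs little from the keys. They must be positive and non-decreasing, they
may change only when the job is processed and returned to the queue, and they must satisfy
parts (b) and (c) of Observation~\ref{obs:basic}. This gives two further consequences.

\paragraph{The original algorithm.}
The algorithm of~\cite{LSSS26} is ours with keys rounded down to powers of two, a
particular tie-breaking rule, and $|S|\le3|Q|$ in place of (ii). Part (c) is unchanged,
part (b) holds with $2m$ in place of $m$, and the inequality in part (a) becomes
$|S(t)|\le3|Q(t)|+4$. In the proof of Lemma~\ref{lem:skip}, the failed test now gives
$3|Q(t)|\le|S(t)|-1$. So the job $h$ exists, and $3|Q(t)|\le|S(u)|\le3|Q(u)|+4$, which
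again implies $|Q(t)|\le|Q(u)|+1$. The rest of the proof changes only in its constants.
Hence that algorithm is itself $O(m)$-competitive.

\paragraph{Predictions.}
Suppose that job $j$ is released with an estimate $\hat p_j$ such that
$\hat p_j/\mu_1\le p_j\le\mu_2\hat p_j$, and let $\mu:=\mu_1\mu_2$. Give $j$ the constant
key $\hat p_j/\mu_1$. The algorithm only compares keys, so it need not know $\mu_1$. Queued
jobs are untouched, so (c) holds, and (b) holds with $\lceil\mu\rceil$ in place of $m$. The
ratio is thus at most $12\lceil\mu\rceil+19$, which reproves the $O(\mu)$ bound
of~\cite{GKPW26} without linear programming.

\end{document}
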